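\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Hilb}{\mathrm{Hilb}_{k}}
\newcommand{\FS}{\mathrm{FS}_{k}}
\newcommand{\Id}{\mathrm{Id}_E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quantization of Donaldson's heat flow by comparison]
{Quantization of Donaldson's heat flow by a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a holomorphic vector bundle over a polarized manifold $(X,L)$.
Keller and Seyyedali showed that the balancing flow of inner products on
$H^0(X,E\otimes L^k)$ tends, as $k\to\infty$, to a conformal modification of
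Donaldson's heat flow. We give a short proof based on the fact that the
balancing flow respects the ordering of hermitian forms. The Bergman kernel
enters only through its $C^0$ expansion on the diagonal. The proof gives the
rate $O(1/k)$ for all derivatives in space and time, on bounded time intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Donaldson's heat flow deforms a hermitian metric on a holomorphic vector bundle
$E$ by its mean curvature. It was used in \cite{Do85,Do87} to construct
Hermitian-Einstein metrics on stable bundles. When the base $X$ carries an
ample line bundle $L$, these metrics have finite dimensional counterparts, the
balanced inner products on $H^0(X,E\otimes L^k)$ studied by X.~Wang
\cite{W1,W2}. The counterpart of the heat flow is an ordinary differential
equation, the \emph{balancing flow}, which induces a path $h_k(t)$ of metrics
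on $E$. J.~Keller and R.~Seyyedali proved that $h_k(t)$ converges to the
solution $h(t)$ of a conformally modified heat flow, smoothly on $X$, in $C^1$
with respect to $t$, and uniformly for bounded $t$ \cite[Theorem 7.1]{KS}.

In this paper we give a simpler proof of their theorem. It yields the estimate
\[
\norm{h_k-h}_{C^m(X\times[0,T])}=O(1/k)
\]
for all $m$ and $T$ (Theorem \ref{main}). The same reasoning applies to
Donaldson's iteration (Theorem \ref{iteration}).

The proof in \cite{KS} follows the method of J.~Fine for the Calabi flow
\cite{Fi}, which builds on \cite{Do01} and is also used in \cite{CK}. Errors
are measured by the Riemannian distance on $GL(N)/U(N)$, which the flow
decreases because of its moment map structure. Estimating this distance calls
for the asymptotics of an integral operator $Q_k$, and so for the off-diagonal
expansion of the Bergman kernel. One returns to metrics on $E$ by estimates
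along geodesics of $R$-bounded geometry, and $Q_k$ is used once more for the
time derivative.

We need none of these steps. We trap the balancing flow between two scalar
multiples of an approximate solution, by looking at the first time of contact.
This gives a $C^0$ approximation of $h_k$ to any order in $1/k$. Since the
order is arbitrary, it is then enough to bound the derivatives of $h_k$ by
\emph{some} power of $k$ and to interpolate, in space and time at once. Such
bounds come from Cauchy's inequalities. What we keep from \cite{Do01,Fi,KS} is
the construction of approximate solutions by successive linear corrections. We
carry it out with hermitian forms rather than endomorphisms, so that no
self-adjointness has to be checked.

Monotonicity has been used before for the discrete dynamics. R.~Berman
\cite{Be} used it to show that Donaldson's iteration on a line bundle converges
uniformly to the K\"ahler-Ricci flow, and R.~Takahashi \cite{Ta} obtained
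smooth convergence by adding higher order approximations. For bundles, the
monotonicity of the iteration appears in the proof of \cite[Theorem 7.4]{KS},
and Seyyedali \cite{Se1} has recently used it, through Thompson's metric, at a
fixed level $k$. Comparison principles for differential equations on cones are
classical, see \cite[Section 3]{GQ}, and interpolation against polynomial
bounds is a standard device of asymptotic analysis. Our contribution is to
observe that these two tools apply to the balancing flow and replace the steps
listed above. It matters that the volume form is fixed: in Fine's setting the
corresponding map does not preserve the order \cite[Remark 5.5]{Se2}.

Section \ref{prelim} defines the two flows and states the classical results
that we quote. The comparison principle is proved in Section \ref{sec:comp},
the approximate solutions are built in Section \ref{sec:approx}, and the
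polynomial bounds are obtained in Section \ref{sec:est}. Section
\ref{sec:main} contains the main results.

\section{Context and preliminaries}\label{prelim}

\subsection{Fubini-Study metrics on bundles}
Let $X$ be a compact connected complex manifold of dimension $n$, and
$(L,\sigma)$ a hermitian holomorphic line bundle such that
$\omega=\frac{\sqrt{-1}}{2\pi}F_\sigma$ is a K\"ahler form. Put
$d\nu=\omega^n/n!$ and $V=\int_Xd\nu$. Let $E$ be a holomorphic vector bundle
of rank $r$. The integer $k$ is always large, so that $E(k)=E\otimes L^k$ is
globally generated. We write $N_k=\dim H^0(X,E(k))$, and $\mathcal B_k$ for the
cone of inner products on $H^0(X,E(k))$. For hermitian forms, $A\le B$ means
that $B-A$ is positive semidefinite, and $A<B$ that it is positive definite.

For a hermitian form $u$ on $E$, positive or not, set
\[
\Hilb(u)(s,s')=\frac{N_k}{rV}\int_X(u\otimes\sigma^k)(s,s')\,d\nu,
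\qquad s,s'\in H^0(X,E(k)).
\]
For $H\in\mathcal B_k$, the metric $\FS(H)$ on $E$ is defined by
$\sum s_i\otimes s_i^{*}=\Id$, where $(s_i)$ is an $H$-orthonormal basis and
the adjoints are taken for $\FS(H)\otimes\sigma^k$. Put
$\Phi_k=\FS\circ\Hilb$.

We cover $X$ once and for all by finitely many closed coordinate balls, with
holomorphic frames of $E$ and $L$ on a neighbourhood of each, and write
$\sigma=e^{-\varphi}$ there. Given any basis $(s_i)$ of $H^0(X,E(k))$, let $Z$
be the $r\times N_k$ matrix with columns $e^{-k\varphi/2}s_i$. We identify a
hermitian matrix $A$ with the form $v\mapsto v^*Av$. Then
\begin{equation}\label{FS}
\FS(H)=(ZH^{-1}Z^*)^{-1}.
\end{equation}
Indeed, this is the definition when the basis is $H$-orthonormal, and the right
side does not depend on the basis.

\begin{lem}\label{order}
The maps $\Hilb$ and $\FS$ preserve the order. The first is linear, and
$\FS(\lambda H)=\lambda\FS(H)$ for $\lambda>0$.
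\end{lem}

\begin{proof}
This is clear for $\Hilb$. For $\FS$ it follows from \eqref{FS}, because
inversion reverses the order of positive definite matrices.
\end{proof}

\subsection{The two flows}
Let $S(\omega)$ be the Riemannian scalar curvature divided by $4\pi$, and let
$\Lambda$ be the contraction with $\omega$. For a metric $g$ on $E$, put
\[
A_1(g)=\frac{\sqrt{-1}}{2\pi}\Lambda F_g+\frac12S(\omega)\Id,
\qquad \bar A_1=\frac1{rV}\int_X\tr A_1(g)\,d\nu .
\]
The number $\bar A_1$ does not depend on $g$. Fix a smooth metric $h_0$ on $E$.
The \emph{modified Donaldson heat flow} is
\begin{equation}\label{heat}
h^{-1}\dot h=-\big(A_1(h)-\bar A_1\Id\big),\qquad h(0)=h_0 .
\end{equation}
Let $\theta$ be a real function with
$\frac{\sqrt{-1}}{2\pi}\Lambda\bar\partial\partial\theta
=\frac12(S(\omega)-\bar S)$, where $\bar S$ is the mean of $S(\omega)$. Since
$F_{e^\theta h}=F_h+\bar\partial\partial\theta\,\Id$, the substitution
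$\widehat h=e^\theta h$ turns \eqref{heat} into Donaldson's equation
\begin{equation}\label{donaldson}
\widehat h^{-1}\partial_t\widehat h
=-\Big(\frac{\sqrt{-1}}{2\pi}\Lambda F_{\widehat h}-\mu(E)\Id\Big),
\qquad \mu(E)=\bar A_1-\tfrac12\bar S .
\end{equation}
So \eqref{heat} has a unique smooth solution $h(t)$ for $t\ge0$, see
\cite{Do85} or \cite[Chapter VI]{Ko}.

For $H\in\mathcal B_k$, the moment map $\bar\mu_0(H)$ is the hermitian form
given in an $H$-orthonormal basis by
\[
\bar\mu_0(H)(s_i,s_j)=\int_X\langle s_i,s_j\rangle_{\FS(H)\otimes\sigma^k}\,d\nu
-\frac{rV}{N_k}\delta_{ij}.
\]
Put $Y_k=k^{n+1}\bar\mu_0$. In other words,
\[
Y_k(H)=c_k\big(\Hilb(\FS(H))-H\big),\qquad c_k=\frac{rVk^{n+1}}{N_k}.
\]
This is a smooth vector field on $\mathcal B_k$, and $c_k/k\to1$ by
Riemann-Roch. The \emph{normalized balancing flow} is
\begin{equation}\label{bal}
\dot H_k=Y_k(H_k),\qquad H_k(0)=\Hilb(h_0),
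\end{equation}
and we put $h_k(t)=\FS(H_k(t))$.

\begin{rmk}
In \cite{KS} this flow is written $dH_k/dt=-k^{n+1}\bar\mu_0(H_k)$. A tangent
vector is represented there by \emph{minus} the derivative of the Gram matrix
of an orthonormal basis \cite[Proposition 5.1]{KS}, that is, by the velocity of
the dual inner product. In \eqref{bal} the dot is the ordinary derivative of
the form $H_k$.
\end{rmk}

\subsection{Three classical results}
Fix $T>0$. For a path $u(t)$ of hermitian forms on $E$, let $\norm{u}_m$ be its
$C^m$ norm on $X\times[0,T]$, computed in our charts and including the
derivatives in $t$. Constants never depend on $k$.

The Bergman endomorphism of a metric $g$ is $B_k(g)=\sum e_i\otimes e_i^*$,
where $(e_i)$ is an orthonormal basis of $H^0(X,E(k))$ for
$\int_Xg\otimes\sigma^k\,d\nu$ and the adjoints are taken for
$g\otimes\sigma^k$. In this basis $B_k(g)=ZZ^*g$, so \eqref{FS} gives
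\begin{equation}\label{Phi}
\Phi_k(g)=\frac{N_k}{rV}\,g\,B_k(g)^{-1}.
\end{equation}
We shall use the following facts.

\medskip\noindent
(A) \emph{The Catlin-Tian-Yau-Zelditch expansion}
\cite[Theorems 1.1 and 1.3]{DLM}, \cite[Theorems 4.1.1 and 4.1.2]{MM}. There
are endomorphisms $A_j(g)$, polynomial in the curvatures of $g$ and $\omega$
and their covariant derivatives, with $A_1$ as above, such that for every $q$
\[
k^{-n}B_k(g)=\Id+\sum_{j=1}^qk^{-j}A_j(g)+O(k^{-q-1})\quad\text{in }C^0(X).
\]
The remainder is uniform on sets of metrics $g$ that are bounded in $C^\infty$
and bounded below by a fixed metric.

\medskip\noindent
(B) \emph{Linear parabolic systems} \cite[Section 6]{Ha},
\cite[Chapter VII]{LSU}. Let $\mathcal L_t$, $t\ge0$, be linear second order
operators on a real vector bundle over $X$, with coefficients smooth in $(x,t)$
and with principal part $\frac{\sqrt{-1}}{2\pi}\Lambda\partial\bar\partial$
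acting on each component. For smooth $f$, the problem
$\dot u=\mathcal L_tu+f$, $u(0)=0$, has a unique smooth solution on
$X\times[0,\infty)$.

\medskip\noindent
(C) \emph{The Landau-Kolmogorov inequality} \cite[Theorem A.5]{Ho}. Smooth
functions on a compact convex body, such as a ball times $[0,T]$, satisfy
$\norm{u}_{C^m}^2\le C\norm{u}_{C^0}\norm{u}_{C^{2m}}$. Hence
$\norm{u}_m^2\le C\norm{u}_0\norm{u}_{2m}$, with $C$ independent of $u$.

\section{A comparison principle for the balancing flow}\label{sec:comp}

For a metric $g$ on $E$, define the hermitian form
\[
P_k(g)=c_k\big(\Phi_k(g)-g\big).
\]
By Lemma \ref{order}, we have the exact identity
\begin{equation}\label{lift}
Y_k\big(\lambda\Hilb(g)\big)=\lambda\Hilb\big(P_k(g)\big),\qquad\lambda>0.
\end{equation}
It turns pointwise inequalities on $E$ into barriers for \eqref{bal}.

\begin{prop}\label{comparison}
Let $g(t)$, $0\le t\le T$, be a smooth path of metrics on $E$ with $g(0)=h_0$.
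Suppose that, for a constant $\eps\ge0$,
\[
-\eps g\le\dot g-P_k(g)\le\eps g .
\]
Then $H_k$ exists on $[0,T]$, and
\[
e^{-\eps t}\,\Hilb(g(t))\le H_k(t)\le e^{\eps t}\,\Hilb(g(t)).
\]
Consequently $e^{-\eps t}\Phi_k(g(t))\le h_k(t)\le e^{\eps t}\Phi_k(g(t))$.
\end{prop}

\begin{proof}
Fix $\eta>0$, and put $\lambda(t)=e^{\eta+(\eps+\eta)t}$ and
$G=\lambda\Hilb(g)$. Then $G(0)>H_k(0)$, and by \eqref{lift}
\[
\dot G-Y_k(G)=\lambda\Hilb\big((\eps+\eta)g+\dot g-P_k(g)\big)>0 .
\]
Suppose that there is a first time at which $G-H_k$ is not positive definite.
At that time $G\ge H_k$, and $(G-H_k)(s,s)=0$ for some $s\ne0$. As this
quantity was positive before,
\begin{align*}
0\ge(\dot G-\dot H_k)(s,s)&>\big(Y_k(G)-Y_k(H_k)\big)(s,s)\\
&=c_k\Hilb\big(\FS(G)-\FS(H_k)\big)(s,s)\ge0,
\end{align*}
where the last inequality is Lemma \ref{order}. This is absurd, so $H_k<G$
wherever both are defined. Likewise $G'=\lambda^{-1}\Hilb(g)$ satisfies
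$G'(0)<H_k(0)$ and $\dot G'<Y_k(G')$, and the same argument for $H_k-G'$ gives
$G'<H_k$. Thus $H_k$ stays in a compact subset of $\mathcal B_k$ and exists up
to time $T$. Now let $\eta\to0$. For the last assertion, apply $\FS$.
\end{proof}

\section{From the heat flow to the balancing flow}\label{sec:approx}

\subsection{First order approximation}
By \eqref{Phi},
\[
P_k(g)=k\,g\Big(\big(k^{-n}B_k(g)\big)^{-1}-\frac{rVk^n}{N_k}\Id\Big).
\]
Integrating the trace in (A) gives an expansion
$N_k/(rVk^n)=1+\bar A_1k^{-1}+\cdots$. Inverting this expansion and that of
(A), we get for every $q$
\begin{equation}\label{exp}
P_k(g)=\sum_{i=0}^qk^{-i}D_i(g)+O(k^{-q-1})\quad\text{in }C^0(X),
\end{equation}
with the same uniformity as in (A). Each $D_i(g)(x)$ is a smooth function of
$x$ and of a finite jet of $g$ at $x$. It is a hermitian form, because $P_k(g)$
is one for every $k$. The leading term is
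\[
D_0(g)=-g\big(A_1(g)-\bar A_1\Id\big),
\]
so that \eqref{heat} reads $\dot h=D_0(h)$. In a holomorphic frame
$F_g=\bar\partial(g^{-1}\partial g)$, whence
\[
D_0(g)=\frac{\sqrt{-1}}{2\pi}\Lambda\partial\bar\partial g
+\text{terms of order at most one in }g .
\]
Therefore (B) applies to the linearization $\mathcal L_t$ of $D_0$ at $h(t)$,
acting on the real vector bundle of hermitian forms on $E$.

\subsection{Higher order approximation}
The next statement plays the role of \cite[Theorem 5.4]{KS}, but it is a
pointwise statement on $E$.

\begin{prop}\label{approx}
For every $q\ge0$ there are smooth paths $u_1,\dots,u_q$ of hermitian forms on
$E$, independent of $k$ and vanishing at $t=0$, such that
$g_k=h+\sum_{j=1}^qk^{-j}u_j$ satisfies
\[
\norm{\dot g_k-P_k(g_k)}_0=O(k^{-q-1}).
\]
\end{prop}

\begin{proof}
Put $g^\tau=h+\sum_{j=1}^q\tau^ju_j$. Whatever the $u_j$ are, for small $\tau$
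and $t\in[0,T]$ the forms $g^\tau(t)$ are metrics, bounded in $C^\infty$ and
bounded below. So \eqref{exp} gives $\dot g_k-P_k(g_k)=R(1/k)+O(k^{-q-1})$,
where
\[
R(\tau)=\dot g^\tau-\sum_{i=0}^q\tau^iD_i(g^\tau)
\]
is smooth in $(\tau,x,t)$. We have $R(0)=\dot h-D_0(h)=0$. For $1\le j\le q$,
the coefficient of $\tau^j$ in the Taylor expansion of $R$ is
\[
\dot u_j-\mathcal L_tu_j-f_j,
\]
where $f_j$ is a smooth path of hermitian forms determined by
$h,u_1,\dots,u_{j-1}$. By (B), we can choose $u_1,\dots,u_q$ in turn, with
$u_j(0)=0$, so that these coefficients vanish. Then $R(\tau)=O(\tau^{q+1})$
uniformly on $X\times[0,T]$.
\end{proof}

\section{Final estimates}\label{sec:est}

Call a quantity \emph{tempered} if it is $O(k^M)$ for some $M$, uniformly on
our coordinate balls and for $t\in[0,T]$. Since $N_k=O(k^n)$, a matrix of size
at most $N_k$ is tempered in operator norm if and only if its largest entry is
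tempered.

\begin{lem}\label{tempered}
For every $m$, the norm $\norm{h_k}_m$ is tempered.
\end{lem}

\begin{proof}
We use a $\Hilb(h_0)$-orthonormal basis $(s_i)$. By \eqref{exp}, $P_k(h_0)$ is
bounded, and so $\Phi_k(h_0)\to h_0$ uniformly. Thus Proposition
\ref{comparison} applies to the constant path $g=h_0$, with $\eps$ independent
of $k$. It shows that the matrices $H_k$, $H_k^{-1}$ and $h_k$ are bounded in
operator norm on $[0,T]$.

Next, every derivative of $Z$ is tempered. Indeed, $k\varphi$ has bounded
oscillation on the ball $B(x,1/k)$, so Cauchy's inequalities on that ball give
\[
|\partial^\alpha s_i(x)|^2e^{-k\varphi(x)}
\le C_\alpha k^{2n+2|\alpha|}\int_{B(x,1/k)}|s_i|^2_{h_0\otimes\sigma^k}\,d\nu .
\]
The integral is at most $rV/N_k$, and each differentiation of $e^{-k\varphi/2}$
costs only a factor $O(k)$.

Suppose now that $\partial_t^jH_k$ is tempered for $j\le m$, as is true for
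$m=0$. A derivative of order at most $m$ of $h_k=(ZH_k^{-1}Z^*)^{-1}$ is a
noncommutative polynomial, independent of $k$, in $h_k$, $H_k^{-1}$, these
$\partial_t^jH_k$, and the derivatives of $Z$ and $Z^*$. Hence $\norm{h_k}_m$
is tempered. Then so is
\[
\partial_t^{m+1}H_k=c_k\big(\Hilb(\partial_t^mh_k)-\partial_t^mH_k\big),
\]
because $-ah_0\le u\le ah_0$ implies that the matrix $\Hilb(u)$ has operator
norm at most $a$. The lemma follows by induction on $m$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{main}
Let $h_0$ be a smooth hermitian metric on $E$, and let $h(t)$ solve the
modified Donaldson heat flow \eqref{heat}. The normalized balancing flow
\eqref{bal} exists for all $t\ge0$. For every $T>0$ and $m\ge0$ there is a
constant $C$ such that $h_k(t)=\FS(H_k(t))$ satisfies
\[
\norm{h_k-h}_{C^m(X\times[0,T])}\le\frac Ck
\]
for all large $k$. In particular $h_k(t)\to h(t)$ and $\dot h_k(t)\to\dot h(t)$
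in $C^\infty(X)$, uniformly for $t\in[0,T]$.
\end{thm}

\begin{proof}
Existence follows from Proposition \ref{comparison} with $g=h_0$ and $T$
arbitrary. By Lemma \ref{tempered}, there is an integer $M\ge0$ with
$\norm{h_k}_{2m}=O(k^M)$. Take $g_k$ from Proposition \ref{approx} with
$q=M+1$, and put
\[
p_k=g_k+c_k^{-1}\dot g_k .
\]
The explicit form of $g_k$ shows that $\norm{p_k-h}_{2m}=O(1/k)$. Moreover
\[
\norm{\Phi_k(g_k)-p_k}_0=c_k^{-1}\norm{P_k(g_k)-\dot g_k}_0=O(k^{-M-3}).
\]
Proposition \ref{comparison} applies to $g_k$ with $\eps=O(k^{-M-2})$, and
gives
\[
e^{-\eps T}\Phi_k(g_k)\le h_k\le e^{\eps T}\Phi_k(g_k).
\]
Hence $\norm{h_k-p_k}_0=O(k^{-M-2})$. By (C),
\[
\norm{h_k-p_k}_m^2\le C\norm{h_k-p_k}_0\,\norm{h_k-p_k}_{2m}
=O(k^{-M-2}\cdot k^M)=O(k^{-2}).
\]
Since $\norm{p_k-h}_m=O(1/k)$, the theorem is proved.
\end{proof}

The rate is optimal whenever $h_0$ is not a stationary point of \eqref{heat},
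because $h_k(0)-h_0=c_k^{-1}P_k(h_0)=k^{-1}D_0(h_0)+O(k^{-2})$.

\begin{cor}
Let $\widehat h(t)$ solve Donaldson's heat flow \eqref{donaldson}, and take
$h_0=e^{-\theta}\widehat h(0)$ in \eqref{bal}. Then
$\norm{e^\theta h_k-\widehat h}_{C^m(X\times[0,T])}=O(1/k)$ for all $m$ and $T$.
\end{cor}

\begin{proof}
The path $e^{-\theta}\widehat h$ solves \eqref{heat}.
\end{proof}

The method also gives the convergence of the iteration
\cite[Theorem 7.4]{KS}.

\begin{thm}\label{iteration}
For every $T>0$ and $m\ge0$, the iterates of $\Phi_k$ satisfy
\[
\max_{0\le l\le kT}\norm{\Phi_k^l(h_0)-h(l/k)}_{C^m(X)}=O(1/k).
\]
\end{thm}

\begin{proof}
As $N_k$ is a polynomial for large $k$, we have $c_k=k\gamma(1/k)$, with
$\gamma$ smooth near $0$ and $\gamma(0)=1$. In the proof of Proposition
\ref{approx}, replace $\dot g^\tau(t)$ by
\[
\gamma(\tau)\,\frac{g^\tau(t+\tau)-g^\tau(t)}{\tau}
=\gamma(\tau)\int_0^1\dot g^\tau(t+a\tau)\,da .
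\]
This only changes the $f_j$, which are still determined by
$h,u_1,\dots,u_{j-1}$. So for every $q$ we obtain
$g_k=h+\sum_{j=1}^qk^{-j}u_j$ with $g_k(0)=h_0$ and
\[
e^{-\delta}g_k(t+1/k)\le\Phi_k(g_k(t))\le e^{\delta}g_k(t+1/k)
\quad\text{on }[0,T],
\]
where $\delta=O(k^{-q-2})$. By Lemma \ref{order} and induction on $l$,
\[
e^{-l\delta}g_k(l/k)\le\Phi_k^l(h_0)\le e^{l\delta}g_k(l/k),
\qquad 0\le l\le kT .
\]
Thus $\Phi_k^l(h_0)-g_k(l/k)=O(k^{-q-1})$ in $C^0(X)$, uniformly in $l$. The
case $q=0$ shows that the iterates are uniformly comparable to $h_0$. For
$l\ge1$ we therefore have $\Phi_k^l(h_0)=\FS(H)$, where
$H=\Hilb(\Phi_k^{l-1}(h_0))$ is uniformly comparable to $\Hilb(h_0)$.
Differentiating \eqref{FS} as in Lemma \ref{tempered} gives
$\norm{\Phi_k^l(h_0)}_{C^{2m}(X)}=O(k^M)$ for some integer $M\ge0$, uniformly
in $l$. Take $q=M+1$ and apply (C) on $X$. This gives
$\Phi_k^l(h_0)-g_k(l/k)=O(1/k)$ in $C^m(X)$, and $g_k-h$ obeys the same bound.
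\end{proof}

\end{document}
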